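\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[Primitive vectors and Hodge-Riemann forms]{Primitive vectors, Hodge-Riemann forms, and tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiebig characterized the semisimple graded representations of a split semisimple Lie algebra, and the tilting modules for a simply connected Chevalley group over $\DZ_p$, by the existence of a bilinear form of Hodge-Riemann type. We give short proofs of both theorems. The first follows from a decomposition into primitive and coprimitive vectors. For the second we build the form on a given tilting module one weight at a time, by completing a symmetric matrix to an invertible one. No structure theory of tilting modules is used, and characteristic $2$ need not be excluded.
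\end{abstract}

\maketitle

\section{Introduction}

Fix a root system $R$ with simple roots $\Pi$, and give its weight lattice $X$ the usual partial order. A subset $I\subset X$ is {\em closed} if $\mu\in I$ and $\mu\le\nu$ imply $\nu\in I$. An example is $\{>\mu\}:=\{\nu\mid\nu>\mu\}$. Consider a vector space $M=\bigoplus_{\mu\in X}M_\mu$ over a field $K$, with an operator $F_\alpha$ of degree $-\alpha$ for each $\alpha\in\Pi$. As in \cite{F1}, we impose a finiteness condition.
\begin{enumerate}
\item[$(\ast)_K$] Finitely many vectors generate $M$ under the $F_\alpha$.
\end{enumerate}
For closed $I$, write $M_I$ for the subspace generated under the $F_\alpha$ by the $M_\mu$ with $\mu\in I$. An {\em HR-form} on $M$ is a symmetric bilinear form such that
\begin{enumerate}
\item[(a)] distinct weight spaces are orthogonal,
\item[(b)] its restriction to $M_I$ has zero radical for all closed $I$, including $I=X$,
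\item[(c)] the adjoints $E_\alpha$ of the $F_\alpha$ satisfy $[E_\alpha,F_\beta]=\delta_{\alpha\beta}H_\alpha$, where $H_\alpha$ is multiplication by $\lgl\mu,\alpha^\vee\rgl$ on $M_\mu$.
\end{enumerate}
Let $\fg$ be the Lie algebra over $K$ associated with $R$, with Chevalley generators $e_\alpha,f_\alpha,h_\alpha$ (see Section \ref{subsec-reps}). Fiebig \cite{F1} proved the following for $\operatorname{char}K\ne2$.

\begin{theorem1}
Let $K$ be any field and assume $(\ast)_K$. Then these conditions are equivalent.
\begin{enumerate}
\item $M$ carries an HR-form.
\item $M$ can be made into a semisimple $X$-graded representation of $\fg$ in which each $f_\alpha$ acts as $F_\alpha$.
\end{enumerate}
\end{theorem1}

Now let $M$ be an $X$-graded free $\DZ_p$-module of finite rank, again with operators $F_\alpha$ of degree $-\alpha$. Here two conditions take the place of $(\ast)_K$.
\begin{enumerate}
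\item[$(\ast)_{p1}$] The divided powers $F_\alpha^{(n)}=F_\alpha^n/n!$ preserve $M$.
\item[$(\ast)_{p2}$] For each closed $I$, the $\DZ_p$-submodule $M_I$ generated under the $F_\alpha^{(n)}$ by the $M_\mu$ with $\mu\in I$ is a direct summand of $M$.
\end{enumerate}
A bilinear form on $M$ is {\em unimodular} if it takes values in $\DZ_p$ and identifies $M$ with $M^\ast=\Hom_{\DZ_p}(M,\DZ_p)$; in \cite{F1} such a form is called non-degenerate. A {\em $p$-adic HR-form} is a symmetric unimodular form satisfying (a), (b) and (c). Let $G$ be the split simply connected semisimple group over $\DZ_p$ with root system $R$. The second theorem of \cite{F1} is the case $p\ne2$ of the following.

\begin{theorem2}
For any prime $p$, these conditions are equivalent.
\begin{enumerate}
\item $M$ satisfies $(\ast)_{p1}$ and $(\ast)_{p2}$ and carries a $p$-adic HR-form.
\item $M$ can be made into a tilting module for $G$, with weight spaces $M_\mu$, in which each $f_\alpha$ acts as $F_\alpha$.
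\end{enumerate}
\end{theorem2}

In \cite{F1}, Theorem 1 is obtained by constructing universal cyclic objects from paths of simple roots, splitting $M$ orthogonally into such objects, and comparing them with simple modules. The proof of Theorem 2 there uses the vanishing of extensions between Weyl modules, the classification of indecomposable tilting modules, and a description of their automorphisms. We need none of these steps. An HR-form gives at once a decomposition
$$
M=\bigcap_\alpha\ker E_\alpha\ \oplus\ \sum_\alpha\im F_\alpha,
$$
and both the Serre relations and semisimplicity can be read off from it. On a tilting module, the values of a contravariant form in weights above $\mu$ prescribe some rows of its Gram matrix in weight $\mu$. The tilting property makes these rows independent modulo $p$, and so the remaining block can be chosen to make the matrix invertible. The only results we quote are Weyl's complete reducibility theorem and the standard description of $G$-modules by means of Kostant's integral form (Section \ref{subsec-lattices}).

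\begin{remark}
The closest earlier work is Fiebig's own. The decomposition above is an axiom in \cite{F4}, where semisimplicity and the existence of contravariant forms are derived from it, in any characteristic, using restriction and extension functors. Working weight by weight over a local ring, and the role of the freeness of $M_\mu$ modulo the images of the $F_\alpha^{(n)}$, are ideas from \cite{F2,F3}. In \cite{F2} a symmetric form on a tilting module is found by symmetrization, with $2$ invertible. In \cite{F3} the indecomposable tilting modules are constructed in an auxiliary category and shown to carry contravariant forms. In view of \cite{F3,F4} we claim no priority for the case of characteristic $2$. Our contribution is the direct argument, in particular the proof of Proposition \ref{prop-selfdual}.

The commutator calculation in Proposition \ref{prop-serre} is the classical one from the proof of Serre's theorem (cf.\ \cite[\S18]{H}, and \cite[Chapter 1.4]{L} for a quantum relative). Lemma \ref{lemma-forms} adapts Shapovalov's construction \cite{S}. The statement of Lemma \ref{lemma-weyl} and the deduction of (2) from (1) in Theorem 2 follow \cite{F1}; we prove both in full.
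\end{remark}

\section{Motivation: the Lefschetz decomposition for $\mathfrak{sl}_2$}

A finite dimensional $\mathfrak{sl}_2$-module in characteristic $0$ has the Lefschetz decomposition $M=\ker e\oplus\im f$. A form for which $e$ and $f$ are adjoint can be chosen freely on each weight space of $\ker e$, and is then forced on $\im f$.

Over $\DZ_p$ the decomposition can fail, but the freedom remains. Let $x$ and $y=fx$ be the basis of the natural module, and let $M$ be its tensor square. Then $M_0$ has the basis $z=f(x\otimes x)$, $x\otimes y$. If $x\otimes x$ has norm $1$, adjointness forces the Gram matrix of this basis to be
$$
\begin{pmatrix}2&1\\1&t\end{pmatrix},
$$
where $t$ is arbitrary. For $p=2$ the vector $z$ and the kernel of $e$ do not span $M_0$. But for every $p$ the prescribed row is non-zero modulo $p$, and a suitable $t$ makes the matrix invertible. We will see that the same happens in every weight of every tilting module.

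\section{Primitive vectors in $X$-graded $K$-vector spaces}

Let $K$ be a field and let $M$, $\{F_\alpha\}$ satisfy $(\ast)_K$. We can take the generators to be homogeneous. So the weight spaces are finite dimensional, and only finitely many weights of $M$ lie above any given element of $X$.

\subsection{Coprimitive vectors}
Set $N=N(M):=\sum_\alpha F_\alpha M$. This is a graded subspace, whose elements are called {\em coprimitive} in \cite{F4}.

\begin{lemma}\label{lemma-N}
\begin{enumerate}
\item If $I$ is closed and $\mu\notin I$, then $(M_I)_\mu\subset N_\mu$. Equality holds for $I=\{>\mu\}$.
\item A graded subspace $P$ with $P+N=M$ generates $M$ under the $F_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
To reach the weight $\mu$ from a weight in $I$ one has to apply at least one $F_\alpha$, and $N_\mu=\sum_\alpha F_\alpha M_{\mu+\alpha}$. This gives (1). Part (2) follows from $M_\mu=P_\mu+\sum_\alpha F_\alpha M_{\mu+\alpha}$ by descending induction on $\mu$.
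\end{proof}

\subsection{HR-forms and the Serre relations}
When operators $E_\alpha$ of degree $\alpha$ are given, we set $P=P(M):=\bigcap_\alpha\ker E_\alpha$. The elements of this graded subspace are called {\em primitive}.

\begin{proposition}\label{prop-serre}
Suppose that $M$ carries an HR-form. Then $M=P\oplus N$, and for $\alpha\ne\beta$ and $a=\lgl\beta,\alpha^\vee\rgl$ we have
$$
(\ad E_\alpha)^{1-a}E_\beta=0,\qquad(\ad F_\alpha)^{1-a}F_\beta=0.
$$
\end{proposition}

\begin{proof}
By adjointness $P=N^\perp$. The form is non-degenerate on $N_\mu=(M_{\{>\mu\}})_\mu$ by (a) and (b). Hence $M=P\oplus N$.

Put $\theta_n=(\ad E_\alpha)^nE_\beta$. From (c) and $[H_\gamma,E_\delta]=\lgl\delta,\gamma^\vee\rgl E_\delta$ we get, by induction on $n\ge1$,
$$
[F_\alpha,\theta_n]=-n(a+n-1)\theta_{n-1},\qquad
[F_\beta,\theta_n]=\lgl\alpha,\beta^\vee\rgl(\ad E_\alpha)^{n-1}E_\alpha.
$$
For $n=1-a$ the first expression is zero. So is the second, because either $n\ge2$, or $a=0$ and then $\lgl\alpha,\beta^\vee\rgl=0$. The other $F_\gamma$ commute with $E_\alpha$ and $E_\beta$. Thus $\theta_{1-a}$ commutes with all $F_\gamma$. It kills $P$, which generates $M$ by Lemma \ref{lemma-N}, so it is zero. Up to sign, its adjoint is $(\ad F_\alpha)^{1-a}F_\beta$.
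\end{proof}

\section{HR-forms and semisimple representations}

\subsection{Graded representations}\label{subsec-reps}
Following \cite{F1}, we take $\fg$ to be the $K$-Lie algebra generated by $e_\alpha,f_\alpha,h_\alpha$ for $\alpha\in\Pi$, subject to
\begin{gather*}
[h_\alpha,h_\beta]=0,\qquad[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha,\\
[h_\alpha,e_\beta]=\lgl\beta,\alpha^\vee\rgl e_\beta,\qquad[h_\alpha,f_\beta]=-\lgl\beta,\alpha^\vee\rgl f_\beta
\end{gather*}
and the Serre relations, i.e.\ those of Proposition \ref{prop-serre}. By the displayed relations its enveloping algebra is $U=U^-U^0U^+$, where the three factors are generated by the $f_\alpha$, the $h_\alpha$ and the $e_\alpha$. Let $\tau$ be the anti-involution of $U$ that swaps $e_\alpha$ with $f_\alpha$ and fixes $h_\alpha$.

An {\em $X$-graded representation} is an $X$-graded space $M$ with an action of $\fg$ in which $e_\alpha$ and $f_\alpha$ act by operators $E_\alpha$ and $F_\alpha$ of degrees $\alpha$ and $-\alpha$, the element $h_\alpha$ acts as $H_\alpha$, and $(\ast)_K$ holds. Submodules are always graded, and {\em semisimple} means a finite direct sum of simple modules. Each $M_I$ is a submodule, since $U=U^-U^0U^+$ and $I$ is closed. Every non-zero submodule contains a non-zero primitive weight vector: take one of maximal weight.

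\begin{lemma}\label{lemma-ss}
An $X$-graded representation $M$ is semisimple if and only if $M=P\oplus N$. In this case each non-zero primitive weight vector generates a simple submodule.
\end{lemma}

\begin{proof}
Assume $M=P\oplus N$, and let $v\in P$ be a non-zero weight vector. Then $Uv=U^-v\subset Kv+N$, so $Uv\cap P=Kv$. Every non-zero submodule of $Uv$ therefore contains $v$, which means that $Uv$ is simple. By Lemma \ref{lemma-N} these simple modules span $M$, and by $(\ast)_K$ finitely many suffice.

For the converse we may assume that $M$ is simple. Then $M=U^-v$ for any non-zero primitive weight vector $v$. So $Kv$ is the highest weight space, and $N$ is the sum of the other weight spaces. In particular $P=Kv$ and $M=P\oplus N$.
\end{proof}

\subsection{Contravariant forms}
A bilinear form on $M$ is {\em contravariant} if distinct weight spaces are orthogonal and $(ux,y)=(x,\tau(u)y)$ for all $u\in U$ and $x,y\in M$.

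\begin{lemma}\label{lemma-HR}
Let $M$ be semisimple.
\begin{enumerate}
\item For closed $I$, every non-zero submodule of $M_I$ has a weight in $I$.
\item Every non-degenerate symmetric contravariant form on $M$ is an HR-form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The submodule contains a non-zero primitive weight vector. This vector is not in $N$, so its weight is in $I$ by Lemma \ref{lemma-N}.

(2) Only (b) needs proof. The radical of the restriction to $M_I$ is a submodule. It has no weight $\mu\in I$, since for such $\mu$ the space $M_I$ contains $M_\mu$, on which the form is non-degenerate. By (1) it is zero.
\end{proof}

\begin{lemma}\label{lemma-forms}
Let $M$ be semisimple, and let $c$ be a symmetric bilinear form on $M_\mu$ whose radical contains $N_\mu$. Then $c$ extends to a symmetric contravariant form on $M$ that vanishes on $M_\nu$ unless $\nu\le\mu$.
\end{lemma}

\begin{proof}
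Regard $c$ as a form on $M$ by putting the other weight spaces into its radical. The radical then contains $N$. We have
$$
c(v,uw)=c(\tau(u)v,w)\qquad\text{for $v,w\in P$ and $u\in U$}.
$$
Indeed, this is clear for $u\in U^0$, both sides vanish for $u\in f_\alpha U$ and for $u\in Ue_\alpha$, and such elements span $U$. Hence
$$
(u\otimes v,u'\otimes w):=c(v,\tau(u)u'w)
$$
defines a symmetric form on $U\otimes P$. It depends on the second argument only through its image under the surjection $U\otimes P\to M$, and by symmetry the same holds for the first. So it descends to a symmetric form on $M$ with
$$
(uv,x)=c(v,\tau(u)x)\qquad\text{for $v\in P$, $u\in U$, $x\in M$}.
$$
This formula shows that the form is contravariant, that it agrees with $c$ on $P\times M$, and that its radical contains $UP_\eta$ for all $\eta\ne\mu$. As $M=U^-P$, the sum of these $UP_\eta$ contains $N_\mu$ and every $M_\nu$ with $\nu\not\le\mu$. The claim follows, since $M_\mu=P_\mu\oplus N_\mu$.
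\end{proof}

\subsection{Proof of Theorem 1}
Suppose that $M$ carries an HR-form. By (c) and Proposition \ref{prop-serre}, the operators $E_\alpha,F_\alpha,H_\alpha$ satisfy the defining relations of $\fg$, and $M=P\oplus N$. The resulting representation is semisimple by Lemma \ref{lemma-ss}.

Conversely, write a semisimple $M$ as a direct sum of simple modules. On each summand, Lemma \ref{lemma-forms} extends a non-zero form on the highest weight space to a symmetric contravariant form. Its radical is a proper submodule, hence zero. The orthogonal sum of these forms is an HR-form by Lemma \ref{lemma-HR}.\qed

\begin{remark}
In small characteristic the algebra given by the presentation may differ from the one generated by the $e_\alpha$ and $f_\alpha$ in the reduction of a Chevalley lattice. Theorem 1 holds for the latter too, and indeed for $\fg/\mathfrak r$ whenever $\mathfrak r$ is a $\tau$-stable graded ideal with $\mathfrak r_0=0$. To see this, let $M$ carry an HR-form and let $\theta\in\mathfrak r$ have positive degree. By induction on the degree, all $[f_\gamma,\theta]$ act by zero. As $\theta$ kills $P$, it acts by zero too. Taking adjoints deals with the negative degrees.
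\end{remark}

\section{Symmetric forms on $\DZ_p$-modules}

The passage from $\DQ_p$ to $\DZ_p$ rests on the following piece of linear algebra.

\begin{lemma}\label{lemma-complete}
Let $L=A\oplus C$ be a free $\DZ_p$-module of finite rank, and let $b\colon L\times L\to\DQ_p$ be a symmetric bilinear form. Suppose that $x\mapsto b(x,\cdot)$ maps $A$ isomorphically onto a direct summand of $L^\ast$. Then there is a symmetric bilinear form $c\colon L\times L\to\DQ_p$, with $A$ in its radical, such that $b+c$ is unimodular.
\end{lemma}

\begin{proof}
We are allowed to change $b$ on $C\times C$. As $b(A,L)\subset\DZ_p$, we may thus assume that $b$ takes values in $\DZ_p$. Denote reduction modulo $p$ by a bar. A split injection stays injective modulo $p$, so the radical $Z$ of $\ol b$ meets $\ol A$ trivially. Choose a decomposition $\ol L=Z\oplus W$ with $\ol A\subset W$, and a symmetric form $\ol c$ on $\ol L$ with radical $W$. Then $\ol b+\ol c$ is the orthogonal sum of the non-degenerate forms $\ol c|_Z$ and $\ol b|_W$. Lift $\ol c$, viewed as a form on $\ol L/\ol A$, to a symmetric form $c$ on $L/A$. The determinant of $b+c$ is a unit.
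\end{proof}

\section{HR-forms and tilting modules}

\subsection{Lattices}\label{subsec-lattices}
From now on $K=\DQ_p$. Let $\Dist\subset U$ be Kostant's integral form with coefficients in $\DZ_p$. We use three standard facts.
\begin{itemize}
\item $\Dist=\Dist^-\Dist^0\Dist^+$, where the factors are the $\DZ_p$-algebras generated by the $f_\alpha^{(n)}$, the $\binom{h_\alpha}{n}$ and the $e_\alpha^{(n)}$, for $\alpha\in\Pi$ and $n\ge0$ (\cite[VIII, \S12]{B}, \cite[II.1.12]{J}).
\item The $G$-modules that are free of finite rank over $\DZ_p$ are the same as the $\Dist$-modules that are free of finite rank and direct sums of weight spaces with weights in $X$ (\cite[II.1.20]{J}). We call them {\em lattices}.
\item Finite dimensional $\fg$-modules are semisimple (Weyl's theorem). In particular, this applies to $V=M\otimes\DQ_p$ for each lattice $M$.
\end{itemize}

The {\em Weyl module} $\Delta(\lambda)$ is the lattice $\Dist v=\Dist^-v$, where $v$ is a highest weight vector in the finite dimensional simple $\fg$-module of highest weight $\lambda$. A {\em Weyl filtration} is a finite filtration by submodules whose subquotients are Weyl modules. The dual $dM$ of a lattice $M$ is $M^\ast$ with the action $(u\xi)(x)=\xi(\tau(u)x)$, so $(dM)_\mu=(M_\mu)^\ast$. We call $M$ {\em tilting} if both $M$ and $dM$ have Weyl filtrations. These are the definitions used in \cite{F1}.

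For a lattice $M$ and a closed set $I$, the first fact shows that $M_I$ is a $\Dist$-submodule. It spans $V_I$. Set $N(M):=\sum_{\alpha\in\Pi,\,n>0}f_\alpha^{(n)}M$. This spans $N(V)$, and as in Lemma \ref{lemma-N} we have
\begin{equation}\label{eq-N}
N(M)_\mu=(M_{\{>\mu\}})_\mu.
\end{equation}

\subsection{Filtrations by Weyl modules}

\begin{lemma}\label{lemma-weyl}
A lattice $M$ has a Weyl filtration if and only if it satisfies $(\ast)_{p2}$, i.e.\ if and only if $M/M_I$ is torsion free for all closed $I$.
\end{lemma}

\begin{proof}
Both directions go by induction on the rank, and we assume $M\ne0$.

Let $\Delta\cong\Delta(\lambda)$ be the first step of a Weyl filtration, and put $M'=M/\Delta$. There is an exact sequence
$$
0\to\Delta/(\Delta\cap M_I)\to M/M_I\to M'/M'_I\to0.
$$
If $\lambda\in I$, then $\Delta\subset M_I$. Otherwise $\Delta$ has no weight in $I$, and Lemma \ref{lemma-HR}(1), applied to $V$, gives $\Delta\cap M_I=0$. In both cases the outer terms are torsion free, hence so is $M/M_I$.

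Conversely, assume $(\ast)_{p2}$. Let $\lambda$ be a maximal weight, $v_1,\dots,v_r$ a basis of $M_\lambda$, and $I=\{\nu\mid\nu\ge\lambda\}$. The modules $Uv_i$ are simple by Lemma \ref{lemma-ss}. Their sum is direct because their $\lambda$-weight spaces are independent. So $M_I=\bigoplus_i\Dist v_i\cong\Delta(\lambda)^{\oplus r}$. The quotient $M'=M/M_I$ is a lattice, and it satisfies $(\ast)_{p2}$ because $M'/M'_J=M/M_{I\cup J}$. By induction it has a Weyl filtration.
\end{proof}

\subsection{The form on a tilting module}

\begin{proposition}\label{prop-selfdual}
Every tilting module $M$ carries a symmetric unimodular contravariant form.
\end{proposition}

\begin{proof}
List the weights of $M$ so that larger weights come before smaller ones. We start with the zero form on $V$ and correct it at each weight in turn. So let $\mu$ be a weight, and let $b$ be a symmetric contravariant form on $V$ that is unimodular on $M_\nu$ for all $\nu$ listed before $\mu$.

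The map $\phi\colon V\to dM\otimes\DQ_p$, $x\mapsto b(x,\cdot)$, is a homomorphism of $U$-modules. For $\nu>\mu$ it restricts to an isomorphism $M_\nu\to(dM)_\nu$. Since it commutes with the $f_\alpha^{(n)}$, we obtain
$$
\phi(N(M)_\mu)=N(dM)_\mu.
$$
Moreover, $\phi$ is injective on $N(M)_\mu$. Indeed, if $x\in N(M)_\mu$ and $\phi(x)=0$, then $\phi(e_\alpha x)=0$ and hence $e_\alpha x=0$ for all $\alpha$, so $x\in P(V)\cap N(V)=0$.

As $M$ and $dM$ have Weyl filtrations, Lemma \ref{lemma-weyl} and \eqref{eq-N} show that $N(M)_\mu$ and $N(dM)_\mu$ are direct summands of $M_\mu$ and $(M_\mu)^\ast$. So Lemma \ref{lemma-complete} applies to $L=M_\mu$ and $A=N(M)_\mu$. It gives a symmetric form $c$ on $V_\mu$, with $N(V)_\mu$ in its radical, such that $b+c$ is unimodular on $M_\mu$. Extend $c$ to $V$ by Lemma \ref{lemma-forms}. The extension vanishes in all weights listed before $\mu$, as none of them is $\le\mu$. Thus $b+c$ is unimodular in those weights as well as in $\mu$. After the last weight we have the required form.
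\end{proof}

\subsection{Proof of Theorem 2}
Assume (1). The $p$-adic HR-form extends to an HR-form on $V=M\otimes\DQ_p$, because $M_I$ spans $V_I$. By Proposition \ref{prop-serre}, the operators $E_\alpha,F_\alpha,H_\alpha$ make $V$ a $\fg$-module, and the form is contravariant. The $F_\alpha^{(n)}$ preserve $M$ by $(\ast)_{p1}$. So do their adjoints $E_\alpha^{(n)}$, since the form is unimodular, and so do the $\binom{H_\alpha}{n}$, which act on each weight space by integers. Hence $M$ is a lattice. It has a Weyl filtration by $(\ast)_{p2}$ and Lemma \ref{lemma-weyl}, and the form identifies it with $dM$. So $M$ is tilting.

Assume (2). Then $(\ast)_{p1}$ holds because $f_\alpha^{(n)}\in\Dist$, and $(\ast)_{p2}$ holds by Lemma \ref{lemma-weyl}. Proposition \ref{prop-selfdual} provides a symmetric unimodular contravariant form on $M$. Its extension to $V$ is an HR-form by Lemma \ref{lemma-HR}(2). As $M_I$ spans $V_I$, the form on $M$ is a $p$-adic HR-form.\qed

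\begin{thebibliography}{F4}

\bibitem[B]{B} N.~Bourbaki, {\em Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[F1]{F1} P.~Fiebig, {\em Lefschetz operators, Hodge-Riemann forms, and representations}, arXiv:1912.07995.

\bibitem[F2]{F2} P.~Fiebig, {\em Tilting modules and torsion phenomena}, arXiv:2009.08677.

\bibitem[F3]{F3} P.~Fiebig, {\em Quantum tilting modules over local rings}, arXiv:2207.14516.

\bibitem[F4]{F4} P.~Fiebig, {\em Representations and binomial coefficients}, arXiv:2310.08090.

\bibitem[H]{H} J.~E.~Humphreys, {\em Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[J]{J} J.~C.~Jantzen, {\em Representations of algebraic groups}, second edition, Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem[L]{L} G.~Lusztig, {\em Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

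\bibitem[S]{S} N.~N.~Shapovalov, {\em On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. {\bf 6} (1972), 307--312.

\end{thebibliography}

\end{document}
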